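# Sharp hypotheses for the rigidity of PDEs with symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that a solution of a PDE with pseudogroup symmetry is rigid if its deformation complex has homotopy operators that lose a fixed number of derivatives, with constants that blow up polynomially in the loss of domain $\rho$. We weaken both hypotheses. The constants may be any nonincreasing functions with $\int_0\log\log C_k(\rho)\,d\rho<\infty$. The $C^k$ estimate for the first homotopy operator may use $m(k)$ derivatives whenever $2k-m(k)\to\infty$, which goes beyond the Łojasiewicz–Zehnder range. Within that range, the second homotopy operator needs only one $C^0$ estimate. Explicit smooth PDEs show that both thresholds are sharp.

## 1. Introduction

### 1.1 Setting

We use the framework of [W, Chapters 4–5]. Let $X\to M$ be a submersion. Let $\mathcal P$ be a pseudogroup of local diffeomorphisms of $X$, closed in the compact-open $C^\infty$ topology, and let $\mathcal A$ be the sheaf of vector fields whose flows lie in $\mathcal P$. A local diffeomorphism $\phi$ acts on sections: $e\cdot\phi$ is the section with graph $\phi^{-1}(\operatorname{graph}e)$, wherever this set is a graph.

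Let $R\subset J^dX$ be a differential relation whose solutions are preserved by $\mathcal P$, and let $b$ be a global solution. Fix nested domains with corners $M_r\subset M$ and $X_r\subset X$, $0\le r\le1$, in the sense of [W], with $b(M_r)\subset X_r$. Concentric closed balls or cubes are examples.

A vertical tubular neighbourhood identifies a neighbourhood of $b(M)$ with a vector bundle $E$, and $b$ with $0$. Write $\Gamma_r$ for the sections of $E$ over $M_r$. Write $\mathrm{Sol}_r\subset\Gamma_r$, $\mathcal A_r$ and $\mathcal P_r$ for the restrictions to $M_r$ or $X_r$ of solutions, sections of $\mathcal A$ and elements of $\mathcal P$ defined on a neighbourhood. The $C^k$ norms are $\|\cdot\|_{k,r}$, and we omit $r$ when the domain is clear. With $\varphi_v^\tau$ the flow of $v$, the infinitesimal action is
$$\delta v=\tfrac{d}{d\tau}\big|_{\tau=0}\,0\cdot\varphi^\tau_v .$$
This is minus the vertical part of $v$ along the zero section, so $\|\delta v\|_k\le c_k\|v\|_k$.

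If $R$ is a smooth PDE with linearization $L$ at $0$, *homotopy operators* are linear maps $h_1=h_1^{s,r}$ and $h_2=h_2^{s,r}$, given for all $r<s$, with values in $\mathcal A_r$ and $\Gamma_r$, such that
$$(\delta h_1+h_2L)w=w|_{M_r}\qquad(w\in\Gamma_s).$$

### 1.2 Previous results

Wang's main theorem [W, Chapter 5] assumes
$$\|h_iw\|_{k,r}\le c_k(s-r)^{-d_k}\|w\|_{k+l_i,s}\qquad(i=1,2;\ k\ge0).$$
It concludes that, for some $p$, every $C^p$-small $e\in\mathrm{Sol}_s$ satisfies $e\cdot\psi=0$ on $M_r$ for some $\psi\in\mathcal P_r$. The estimate obtained for $\psi$ loses at least $\max(4l_1+1,l_1+l_2)$ derivatives. His version for relations replaces $h_2$ by a quadratic estimate in every $C^k$ norm. The theorem builds on work of Conn [C], Monnier–Zung [MoZ] and Miranda–Monnier–Zung [MMZ]. I know of no stronger theorem in this generality.

Weaker hypotheses are known in neighbouring settings.

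- Łojasiewicz and Zehnder [ŁZ] proved an inverse function theorem with estimates of the form $\|\cdot\|_k\le c_k\|\cdot\|_{\lambda k+l}$ for $\lambda<2$, and showed that it fails for $\lambda=2$. Gudayol [G] treated approximate inverses for $\lambda<2$. Both use fixed spaces and need inverses at all nearby points.
- Mărcuţ and Zeiser [MZ] used the range $\lambda<2$ on shrinking balls to linearize Poisson structures.
- In analytic scales, the convergence of Newton's method is governed by Bruno-type conditions; see [GS].

### 1.3 New results

Call a nonincreasing function $C:(0,1]\to[3,\infty)$ **admissible** if it satisfies Levinson's condition [L]:
$$\int_0^1\log\log C(\rho)\,d\rho<\infty .$$
For example, $\exp\exp(\rho^{-a})$ is admissible for $0<a<1$. Sums and products of admissible functions are admissible.

**Theorem 1.** *Let $m:\mathbb N\to\mathbb N$ be nondecreasing with $m(k)\ge k$. Let $l\ge m(1)$ be an integer, let $\theta_0>0$, and let $C_0,C_1,\dots$ be admissible. Suppose that for all $r<s$ there is a linear map $h=h^{s,r}:\Gamma_s\to\mathcal A_r$ with*
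$$\|hw\|_{k,r}\le C_k(s-r)\|w\|_{m(k),s}\qquad(k\ge0,\ w\in\Gamma_s),\tag{H1}$$
$$\|e-\delta he\|_{0,r}\le C_0(s-r)\|e\|_{l,s}^2\qquad(e\in\mathrm{Sol}_s,\ \|e\|_{l,s}\le\theta_0).\tag{H2}$$
*Assume one of the following:*

*(a) $\limsup m(k)/k<2$.*

*(b) $m(k)\le2k-3l-6$ for all large $k$, and there is $l'$ such that $\|\delta hw\|_{k,r}\le C_k(s-r)\|w\|_{k+l',s}$ for all $k$ and $w$.*

*Then there are integers $p$ and $\mu(k)$, and for all $r<s$ there are constants $\varepsilon,A_k>0$, with the following property. For every $e\in\mathrm{Sol}_s$ with $\|e\|_{p,s}<\varepsilon$ there is $\psi\in\mathcal P_r$ such that*
$$e\cdot\psi=0\ \text{ on }M_r,\qquad\|\psi-\mathrm{id}\|_{k,r}\le A_k\|e\|_{\mu(k),s}\quad(k\ge0).$$
*If $m(k)=k+l_1$, one can take $p=2l+2l_1+1$ and $\mu(k)=\max(k+2l_1+1,\,l)$.*

To apply this to a PDE, take $h=h_1$. By [W, Lemma A], small solutions satisfy $\|Le\|_k\le c_k\|e\|_d\|e\|_{k+d}$. So (H2) holds with $l=\max(m(1),l_2+d)$ as soon as $h_2$ satisfies the **single** estimate
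$$\|h_2w\|_{0,r}\le C(s-r)\|w\|_{l_2,s}$$
with $C$ admissible. If $h_2$ loses a fixed number of derivatives with admissible constants, so does $\delta h_1=1-h_2L$. In that case (b) holds whenever $2k-m(k)\to\infty$.

Thus the hypotheses of each version of Wang's theorem imply those of Theorem 1. Under them, the loss of derivatives in the conclusion drops to $2l_1+1$ for large $k$.

For sharpness, say that *rigidity fails* if there are solutions $e_n\to0$ in $C^\infty(M_1)$, none of which is carried to $0$ over $M_0$ by an element of $\mathcal P$.

**Theorem 2.** *Let $C:(0,1]\to[3,\infty)$ be nonincreasing and not admissible, with $C(\rho)\ge\exp(1/\rho)$. There is a smooth first-order PDE, with trivial pseudogroup, for which rigidity fails although it has homotopy operators with $h_1=0$ and*
$$\|h_2w\|_{k,r}\le c_kC(s-r)\|w\|_{k+2,s}.$$

The lower bound on $C$ is harmless, since multiplying by $\exp(1/\rho)$ does not affect admissibility.

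**Theorem 3.** *For every $N\ge3$ there is a smooth PDE of order $N$, with a closed pseudogroup of symmetries, for which rigidity fails although it has homotopy operators with*
$$\|h_1w\|_{k,r}\le c_k\|w\|_{\max(k+N+4,\;2k-N+8),\,s},\qquad\|h_2w\|_{k,r}\le c_k\|w\|_{k+4,s}.$$

So "$2k-m(k)\to\infty$" cannot be replaced by any fixed lower bound on $\liminf(2k-m(k))$. In Theorem 3 we have $l=N+5$. Hence the bound $2k-3l-6$ in (b) cannot be relaxed to $2k-l+13$.

Unlike [W], we do not track how $\varepsilon$ and $A_k$ depend on $s-r$. We also do not decide whether the estimate on $\delta h$ in (b) can be dropped.

## 2. Estimates for the action

We use the following facts from [W, §§7.1 and 7.3]; see also [H]. All constants are independent of $r$ and $s$.

**(T1) Extension and smoothing.** Sections over $M_r$ or $X_r$ extend linearly to sections supported in a fixed compact set, with each $C^k$ norm increased by at most a constant factor. Maps near the identity extend with the same bounds. There are linear operators $S_t$ on $\Gamma_r$, $t>1$, with
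$$\|S_tw\|_k\le c_kt^{k-j}\|w\|_j,\qquad\|w-S_tw\|_j\le c_kt^{j-k}\|w\|_k\qquad(j\le k).$$
In particular $\|w\|_k^2\le c\|w\|_0\|w\|_{2k}$.

**(T2) Flows and action** (Lemma B and its global versions). There is $\theta>0$ with the following property. If $\|v\|_{1,s},\|e\|_{1,s}<\theta(s-r)$, then $\varphi_v^\tau$ maps $X_{(r+s)/2}$ into $X_s$ for $0\le\tau\le1$. With $\varphi_v=\varphi_v^1$, the section $e\cdot\varphi_v$ is defined on $M_r$, and
$$\|\varphi_v^\tau-\mathrm{id}\|_k\le c_k\|v\|_k,\qquad\|e\cdot\varphi_v\|_k\le c_k(\|e\|_k+\|v\|_k).$$
The same estimates hold globally for $C^1$-small $v,e$ supported in fixed compact sets. More generally, $e\cdot\phi$ is globally defined if $e$ and $\phi-\mathrm{id}$ are $C^1$-small and so supported.

**(T3) Infinite compositions** (Lemma C). Let $s_n\downarrow s_\infty$, and let $\phi_n:X_{s_{n+1}}\to X_{s_n}$ be embeddings. Suppose that $\Sigma_k=\sum_n\|\phi_n-\mathrm{id}\|_k$ is finite for all $k$ and that $\Sigma_1<\theta$. Then $\phi_0\circ\dots\circ\phi_n$ converges in $C^\infty(X_{s_\infty})$ to an embedding $\psi$, and $\|\psi-\mathrm{id}\|_k\le c_k\Sigma_k$.

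We need a refinement of (T2) in which the rough part of a section loses no derivative.

**Lemma 4.** *After decreasing $\theta$, the following holds. Let $f,g\in\Gamma_s$ and let $v$ be a vector field on $X_s$, with $\eta:=\|f\|_1+\|g\|_1+\|v\|_1<\theta(s-r)$. Then for all $k\ge0$,*
$$\|(f+g)\cdot\varphi_v-f-\delta v\|_{k,r}\le c_k\big(\|g\|_{k,s}+\eta\|f\|_{k+1,s}+\eta\|v\|_{k+1,s}\big).$$

*Proof.* Extend $f,g,v$ by (T1), and work in finitely many linear trivializations of $E$ over balls. Put $e=f+g$ and $u=e\cdot\varphi_v$. Split $v=(v_1,v_2)$ and $\varphi_v-\mathrm{id}=\Psi=(\Psi_1,\Psi_2)$ into base and fibre components, and let $\xi(x)=\Psi_1(x,u(x))$.

Since $\varphi_v$ maps the graph of $u$ into that of $e$, we have $u+\Psi_2(x,u)=e(x+\xi)$. Also $\delta v=-v_2(x,0)$. Therefore
$$u-f-\delta v=g(x+\xi)+[f(x+\xi)-f(x)]-[\Psi_2(x,u)-\Psi_2(x,0)]-(\Psi_2-v_2)(x,0).\tag{1}$$

Let $\iota$ be the identity or the map $x\mapsto(x,0)$. For $C^1$-small $w$, the chain rule and interpolation give the standard estimates
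$$\|F\circ(\iota+w)\|_k\le c_k(\|F\|_k+\|F\|_1\|w\|_k),\tag{2}$$
$$\|F\circ(\iota+w)-F\circ\iota\|_k\le c_k(\|F\|_{k+1}\|w\|_1+\|F\|_1\|w\|_k).\tag{3}$$
By (T2) and (2), $\|\Psi\|_j\le c_j\|v\|_j$ and $\|u\|_j+\|\xi\|_j\le c_j(\|e\|_j+\|v\|_j)$. In particular $\|u\|_1+\|\xi\|_1\le c\eta$.

Apply (2) to the first term of (1), and (3) to the second and third. For the fourth, apply (3) in the formula $\Psi-v=\int_0^1(v\circ\varphi_v^\tau-v)\,d\tau$. Each term satisfies the stated bound. ∎

## 3. The schedule

Assume the hypotheses of Theorem 1. In case (a), fix $\kappa$ with $\limsup m(k)/k<\kappa<2$. In case (b), put $\kappa=1$. Enlarge the $C_k$ so that they increase with $k$ and exceed $1/\rho$. In case (b), also make $C_k$ exceed the constants $c_0,\dots,c_{k+l'}$ of (T1).

We now choose smoothing parameters $t_n$ and losses of domain $\rho_n$. Near the endpoint $m(k)=2k$ the steps must be short, as in Hörmander's scheme [Hö]. They must still be long enough to absorb $C_k(\rho_n)$.

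**Lemma 5.** *There are sequences $1<t_n\uparrow\infty$ and $\rho_n\in(0,1]$ such that, with $q_n=t_{n+1}/t_n$:*

1. *$\sum\rho_n<\infty$, $q_n\to\infty$, and $\log t_{n+1}/\log t_n\to\kappa$.*
2. *$C_k(\rho_n)=q_n^{o(1)}$ for each fixed $k$.*
3. *For all $k,N$ there is $c_{k,N}$ such that, for $2\rho_n\le s\le1$ and $h=h^{s,s-\rho_n}$,*
$$\|(1-S_{t_{n+1}})(1-\delta h)S_{t_n}w\|_{k,s-2\rho_n}\le c_{k,N}\,t_n^{-N}\|w\|_{0,s}.$$
*Here $S_{t_{n+1}}$ acts after restriction to $M_{s-2\rho_n}$.*

*Proof.* Put
$$\rho_{k,j}=2^{-j}+\sup\{\rho:\log C_k(\rho)>2^{j/2}\},\qquad\sup\emptyset=0.$$
Admissibility and the layer-cake formula give $\sum_j\rho_{k,j}<\infty$. Choose integers $1\le J_1<J_2<\cdots$ with $i\sum_{j\ge J_i}\rho_{i^2,j}\le2^{-i}$. For $J_i\le j<J_{i+1}$, set $N_j=i$ and $\rho^{(j)}=\rho_{i^2,j}$. Then
$$N_j\to\infty,\qquad N_j\le j,\qquad\sum_jN_j\rho^{(j)}\le1,\qquad\log C_k(\rho^{(j)})\le2^{j/2}\ \text{ for }k\le N_j^2.\tag{4}$$

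In case (a), let $\log t_n=2^{J_1}\kappa^n$. In case (b), divide each interval $[2^j,2^{j+1}]$, $j\ge J_1$, into $N_j$ equal parts, and let $\log t_n$ enumerate the division points. In both cases put $\rho_n=\rho^{(j)}$, where $2^j\le\log t_n<2^{j+1}$.

Each $j$ corresponds to $O(N_j)$ values of $n$, and $\log q_n\ge c\,2^j/j$. So (4) gives parts 1 and 2.

For part 3 it suffices to treat large $n$, because (H1) and (T1) handle any fixed $n$. In case (a), for fixed $k'\ge k$, the operator norm is at most
$$c\,C_{k'}(\rho_n)\,t_{n+1}^{k-k'}t_n^{m(k')}=t_n^{\kappa(k-k')+m(k')+o(1)}.$$
The exponent is less than $-N$ if $k'$ is large.

In case (b), take $k'=N_j^2$. The operator norm is at most
$$c_{k'}t_{n+1}^{k-k'}\big(1+C_{k'}(\rho_n)\big)c_{k'+l'}t_n^{k'+l'}\le C_{k'}(\rho_n)^4\,t_{n+1}^kt_n^{l'}\,q_n^{-k'}.$$
Since $\log q_n=2^j/N_j\ge(\log t_n)/(2N_j)$, we have $q_n^{-k'}\le t_n^{-N_j/2}$. By (4), the other factors are bounded by a fixed power of $t_n$. As $N_j\to\infty$, part 3 follows. ∎

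## 4. Proof of Theorem 1

Fix $r<s$. We start the iteration at a large index $n_0$, independent of $e$, with $4\sum_{n\ge n_0}\rho_n\le s-r$. Put $s_{n_0}=s$ and $s_{n+1}=s_n-2\rho_n$, so that $s_\infty>r$. Let $h_{(n)}=h^{s_n,s_n-\rho_n}$. Starting from $e_{n_0}=e$, define
$$f_n=S_{t_n}e_n,\qquad g_n=e_n-f_n,\qquad v_n=-h_{(n)}f_n,\qquad e_{n+1}=(e_n\cdot\varphi_{v_n})|_{M_{s_{n+1}}}.$$
We track the size of $e_n$ and that of its high-frequency part:
$$a_n=\|e_n\|_0,\qquad x_n^K=\max_{k\le K}t_n^{-k}\|g_n\|_k,\qquad y_n=a_n+x_n^l .$$
The symbol $\lesssim$ denotes an inequality up to a factor $q_n^{o(1)}$. This factor may depend on fixed indices such as $k,K,N$, but not on $e,n_0,r,s$. It is also $t_n^{o(1)}$. Put $l_0=m(0)\le l$.

### Step 1. One step of the iteration

By (T1), (H1) and Lemma 5(2),
$$\|f_n\|_k+\|v_n\|_k\lesssim t_n^{m(k)}a_n,\qquad\|e_n\|_l+\|f_n\|_1+\|g_n\|_1+\|v_n\|_1\lesssim t_n^ly_n.\tag{5}$$
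Suppose that $e_n\in\mathrm{Sol}_{s_n}$ and
$$y_n\le2t_n^{-2l}.\tag{6}$$
Since $1/\rho_n\lesssim1$, the second sum in (5) is less than $\min(\theta\rho_n,\theta_0)$ if $n_0$ is large. So (T2), Lemma 4 and (H2) apply. In particular $e_{n+1}$ is defined, and it is a solution because $\varphi_{v_n}\in\mathcal P$.

Write
$$e_{n+1}=(e_n\cdot\varphi_{v_n}-e_n-\delta v_n)+(e_n-\delta h_{(n)}e_n)+\delta h_{(n)}g_n .$$
Estimate the first term by Lemma 4 with $f=e_n$, $g=0$, $k=0$. Estimate the second by (H2) and the third by (H1). This gives
$$a_{n+1}\lesssim t_n^{2l}y_n^2+t_n^{l_0}x_n^l.\tag{7}$$

Next apply Lemma 4 with $f=f_n$ and $g=g_n$. It gives $e_{n+1}=(1-\delta h_{(n)})S_{t_n}e_n+g'$, where
$$\|g'\|_K\lesssim t_n^Kx_n^K+t_n^{l+m(K+1)}y_n^2 .$$
Apply $1-S_{t_{n+1}}$, using Lemma 5(3) for the first summand and (T1) for $g'$. For every fixed $K$ and $N$,
$$x_{n+1}^K\lesssim q_n^{-K}x_n^K+t_{n+1}^{-K}t_n^{l+m(K+1)}y_n^2+t_n^{-N}a_n.\tag{8}$$
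The large index $m(K+1)$ appears only in the quadratic term.

### Step 2. A scalar recursion

Call $(\alpha,\sigma,\gamma,K)$ *feasible* if $K\ge l$ is an integer, $\alpha>0$, and
$$\kappa\alpha+l_0<\gamma<K,\qquad\sigma>\kappa\alpha+2l,\qquad\sigma>l+m(K+1)-\kappa(K-\gamma).\tag{9}$$
For such a tuple put $Z_n=\max(t_n^\alpha a_n,\,t_n^\gamma x_n^K)$. Then
$$y_n\le2t_n^{-\alpha}Z_n,\qquad Z_{n_0}\le c\,t_{n_0}^\gamma\|e\|_K.\tag{10}$$
Put $Y_n=t_n^\sigma y_n^2$. From (7), (8) and $t_{n+1}=t_n^{\kappa+o(1)}$,
$$t_{n+1}^\alpha a_{n+1}\lesssim t_n^{\kappa\alpha+2l-\sigma+o(1)}Y_n+t_n^{\kappa\alpha+l_0-\gamma+o(1)}Z_n,$$
$$t_{n+1}^\gamma x_{n+1}^K\lesssim q_n^{\gamma-K}Z_n+t_n^{l+m(K+1)-\kappa(K-\gamma)-\sigma+o(1)}Y_n+t_n^{\kappa\gamma-N+o(1)}Z_n .$$
Take $N>\kappa\gamma$. By (9), all the exponents have negative limits. Hence, whenever (6) holds,
$$Z_{n+1}\le\omega_n\,(Z_n+t_n^\sigma y_n^2),\qquad\omega_n\to0.\tag{11}$$
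The sequence $\omega_n$ depends on the tuple, but not on $e$ or $n_0$.

*For every sufficiently large integer $\beta$ there is a feasible tuple $(\beta+1,2\beta,\gamma,K)$.* The middle condition in (9) holds for large $\beta$, because $\kappa<2$. For the other conditions:

- In case (a), take $\gamma=\kappa(\beta+1)+l_0+1$ and then $K$ large. This works because $m(K+1)-\kappa K\to-\infty$.
- In case (b), take $K=\beta+l_0+2$ and $\gamma=K-\frac12$. Then $m(K+1)\le2\beta+2l_0-3l\le2\beta-l$, as required.

The tuple $(\beta,2\beta,\gamma,K)$ is then feasible as well.

### Step 3. The iteration is defined for all $n$

Fix a feasible tuple $(\alpha_0,2\alpha_0,\gamma,p)$, where $\alpha_0$ is an integer so large that the preceding claim holds for all $\beta\ge\alpha_0$. By (9), $\alpha_0>2l$. Take $n_0$ so large that $\omega_n\le\frac15$ for $n\ge n_0$. Then take $\varepsilon$ so small that $\|e\|_p<\varepsilon$ implies $Z_{n_0}\le1$.

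If $Z_n\le1$, then (10) gives (6), and (11) gives
$$Z_{n+1}\le\tfrac15(Z_n+4Z_n^2)\le Z_n.$$
By induction the iteration never stops, and
$$y_n\le2t_n^{-\alpha_0}Z_{n_0}\le2t_n^{-\alpha_0}.\tag{12}$$
Since $q_n\to\infty$, the series $\sum t_n^{-c}$ converges for every $c>0$. By (5) and (12), we can make $\sum_{n\ge n_0}\|v_n\|_1$ as small as we wish by the choice of $n_0$. From now on $n_0$ and $\varepsilon$ are fixed, and constants may depend on them.

### Step 4. Higher norms

We claim that for every integer $\beta\ge\alpha_0$ there are $A$ and $\nu$, with $\nu$ independent of $r,s$, such that
$$y_n\le A\,t_n^{-\beta}\|e\|_\nu\qquad(n\ge n_0).\tag{13}$$
For $\beta=\alpha_0$ this follows from (10) and (12). Assume it for $\beta$. Since $\|e\|_0\le1$, interpolation gives $t_n^{2\beta}y_n^2\le A'\|e\|_{2\nu}$. For a feasible tuple $(\beta+1,2\beta,\gamma,K)$, inequality (11) becomes
$$Z_{n+1}\le\omega_n(Z_n+A'\|e\|_{2\nu}).$$
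As $\omega_n\to0$, we get $\sup_nZ_n\le A''\|e\|_{\max(K,2\nu)}$. By (10), this proves (13) for $\beta+1$.

Taking $\beta>m(k)$ and using (5), we obtain an integer $\mu(k)$ with
$$\sum_n\|v_n\|_k\le A_k\|e\|_{\mu(k)}.\tag{14}$$

Now suppose $m(k)=k+l_1$. Then (b) holds, so we may use $\kappa=1$. Here $l_0=l_1\le l-1$. For every $K\ge l$, the tuple
$$\big(K-l_1-\tfrac12,\ K+2l,\ K-\tfrac14,\ K\big)$$
is feasible. For $K=p:=2l+2l_1+1$ it has the form $(\alpha_0,2\alpha_0,\gamma,p)$, with $\alpha_0=2l+l_1+\frac12$. The argument of Step 3 uses only feasibility, so it applies to this tuple.

For general $K$ we have $\sigma=\alpha+\alpha_0$. So (10) and (12) give $t_n^\sigma y_n^2\le4Z_n$, and (11) gives $Z_{n+1}\le5\omega_nZ_n$. Thus $\sup Z_n\le A\|e\|_K$. With $K=\max(k+2l_1+1,l)$, inequality (5) yields $\|v_n\|_k\lesssim t_n^{-1/2}Z_n$. This proves (14) with the stated $\mu(k)$.

### Step 5. The limit

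By (T2), (T3) and (14), the maps $\psi_n=\varphi_{v_{n_0}}\circ\dots\circ\varphi_{v_n}$ converge in $C^\infty(X_{s_\infty})$ to an embedding $\psi$ satisfying the stated estimates. Since $\mathcal P$ is closed and $X_r\subset\operatorname{int}X_{s_\infty}$, we have $\psi|_{X_r}\in\mathcal P_r$.

Let $x\in M_r$. The point $\psi_n(e_{n+1}(x))$ lies in the compact set $e(M_s)$, and $e_{n+1}(x)\to0_x$. Hence $\psi(0_x)\in e(M_s)$. Both $e$ and $\psi-\mathrm{id}$ are $C^1$-small, so by (T1) and (T2) the set $\psi^{-1}(e(M_s))$ is contained in a graph. Over $M_r$ it is therefore exactly the zero section. That is, $e\cdot\psi=0$ on $M_r$. ∎

## 5. A system that copies a function

Both counterexamples encode a functional equation as a local PDE. Let $M=(-3,3)^2$ with coordinates $(x,y)$, and let $M_r=[-1-r,1+r]^2$. The bundle $X$ is trivial, and $X_r$ is the cube of the same half-width. The unknowns may be real or complex.

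For $U=(u,w,\tilde u,\zeta,\tilde\zeta)$ put
$$TU=\big(u_y,\ w_x,\ \tilde u_y,\ w-u-(y-x)\zeta,\ w-\tilde u-(y-\tfrac x2)\tilde\zeta\big).$$
A function $f$ of one variable gives a solution $U_f$ of $TU=0$, with
$$u=f(x),\qquad w=f(y),\qquad\tilde u=f(x/2),$$
and with $\zeta,\tilde\zeta$ the corresponding difference quotients. It satisfies $\|U_f\|_k\le c_k\|f\|_{k+1}$.

**Lemma 6.** *On $M_s$ there is a linear operator $H$, with $\|HF\|_k\le c_k\|F\|_{k+1}$ uniformly in $s$, such that every $U$ satisfies $U=U_f+HTU$, where $f(y)=w(0,y)$.*

*Proof.* Define the components of $HF$ by
$$w=\int_0^xF_2(x',y)\,dx',\qquad u=(w-F_4)(x,x)+\int_x^yF_1(x,y')\,dy',$$
$$\zeta=\int_0^1\partial_y(w-u-F_4)\big(x,x+\tau(y-x)\big)\,d\tau .$$
Define $\tilde u,\tilde\zeta$ in the same way, using $F_3,F_5$ and the line $y=x/2$. The estimate is immediate. These formulas recover any $U$ with $w(0,\cdot)=0$ from $F=TU$. Apply this to $U-U_f$. ∎

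## 6. Proof of Theorem 2

The construction is modelled on non-uniqueness for nonlinear Volterra equations with very flat kernels [BO, My].

**The kernel.** Extend $C$ by $C(\rho)=C(1)$ for $\rho>1$, and put $\Phi=\sqrt{\log C}$. Then $\Phi(\rho)\ge\rho^{-1/2}$ and $\int_0^1\log\Phi=\infty$. Fix a smooth probability density $\chi_0$ supported in $[1,2]$. Define
$$\mathsf K(\rho)=\int\mathrm e^{-\Phi(\tau\rho)}\chi_0(\tau)\,d\tau\quad(\rho>0),\qquad\mathsf K(\rho)=0\quad(\rho\le0).$$
Substituting $\tau\rho$ as the variable of integration lets derivatives fall on $\chi_0$. For $\rho>0$ we get
$$\mathsf K(\rho)\ge\mathrm e^{-\Phi(\rho)},\qquad|\mathsf K^{(j)}(\rho)|\le c_j\rho^{-j}\mathrm e^{-\Phi(2\rho)}\le c_j'\mathrm e^{-\Phi(2\rho)/2}.\tag{15}$$
So $\mathsf K$ is smooth on $\mathbb R$, and
$$\|1/\mathsf K\|_{C^k[\rho,4]}\le c_k\mathrm e^{(k+1)\Phi(\rho)}\le c_k'C(\rho).\tag{16}$$

**The PDE.** Let $\mathcal N$ be smooth and $O(u^2)$. With the trivial pseudogroup, consider
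$$TU=0,\qquad\mathsf K(x-y)\,w=\mathcal N(x,y,u).\tag{17}$$
The linearization is $LU=(TU,\mathsf K(x-y)w)$. Given $(F,G)$ on $M_s$, let $w_F$ be the $w$-component of $HF$, and put
$$f(y)=\frac{G(1+s,y)}{\mathsf K(1+s-y)}-w_F(1+s,y)\quad(|y|\le1+r),\qquad h_2(F,G)=U_f+HF|_{M_r}.$$
Lemma 6 gives $h_2LU=U|_{M_r}$, and (16) gives the required estimate. It remains to choose $\mathcal N$ so that (17) has small nonzero solutions.

**Small profiles.** Fix a smooth function $\chi$ supported in $(\frac12,2)$ with $\chi(1)=1$. For $f>0$ on $[-3,3]$, put
$$\mathcal N_f(x,y,u)=\chi\big(u/f(x)\big)\,\mathsf K(x-y)f(y).$$

*Claim. For each $n$ there are smooth $f>0$ with $\|f\|_{C^n}$ and $\|\mathcal N_f\|_{C^n}$ arbitrarily small.*

Let $q=2n+4$. For large $j$ put
$$d_j=\tfrac15\sup\{\rho:\Phi(\rho)\ge q^{j+2}\}.$$
These numbers are nonincreasing, and $d_j\ge q^{-2j-4}/5$. Since $\int_0^1\log\Phi=\infty$, we have $\sum d_j=\infty$.

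For large $J$, set $x_J=3$ and $x_{j+1}=x_j-d_j$. Then $x_j\to-\infty$. Define a smooth nonincreasing $\Lambda$ on $(-\infty,3]$ by $\Lambda(x_j)=q^j$, interpolating with rescaled copies of one smooth monotone step function that is constant near its endpoints. In the estimates below, constants depend on $n$ but not on $J$.

The lower bound on $d_j$ gives $|\Lambda^{(i)}|\le c\Lambda^{2i+1}$ for $i\le n$. Put $f=\mathrm e^{-\Lambda}$. Then $|f^{(i)}|\le c\,\mathrm e^{-\Lambda/2}$ for $i\le n$. The derivatives of order at most $n$ of $\chi(u\mathrm e^{\Lambda(x)})$ are bounded by $c\,\mathrm e^{(n+1)\Lambda(x)}$.

For $y<x$ we have
$$\Phi(2(x-y))+\Lambda(y)\ge q\Lambda(x).\tag{18}$$
To see this, let $x\in[x_{j+1},x_j]$, so that $q\Lambda(x)\le q^{j+2}$. If $y\le x_{j+2}$, then $\Lambda(y)\ge q^{j+2}$. Otherwise $2(x-y)<4d_j$, and so $\Phi(2(x-y))\ge q^{j+2}$.

The function $\mathcal N_f$ vanishes for $y\ge x$. By (15) and (18), its derivatives of order at most $n$ are bounded by
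$$c\,\mathrm e^{(n+1-q/2)\Lambda(x)}=c\,\mathrm e^{-\Lambda(x)}.$$
Since $\Lambda\ge q^J$, letting $J\to\infty$ proves the claim.

**Conclusion.** Choose $f_n$ inductively, with
$$\|f_n\|_{C^n}+\|\mathcal N_{f_n}\|_{C^n}\le2^{-n},\qquad\max f_n\le\tfrac14\min f_{n-1}.$$
Then $\mathcal N=\sum\mathcal N_{f_n}$ is smooth and flat along $u=0$. The separation of the $f_n$ gives $\mathcal N(x,y,f_n(x))=\mathsf K(x-y)f_n(y)$. So the $U_{f_n}$ are nowhere vanishing solutions of (17), and they tend to $0$ in $C^\infty$. ∎

**Remark.** Take $\mathsf K(\rho)=\mathrm e^{-1/\rho}$ in (17), with any $\mathcal N=O(u^2)$. Theorem 1 applies, with $C_k(\rho)=c_k\mathrm e^{(k+2)/\rho}$. But no homotopy operators with polynomial constants exist for these domains. Indeed, put $\rho=s-r$ and $f(x)=\chi(1+(x-1-r)/\rho)$. Then $\|U_f\|_{0,r}\ge1$, whereas $\|LU_f\|_{k,s}=O(\rho^j)$ for all $j,k$.

## 7. Proof of Theorem 3

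As in [ŁZ], the obstruction is that the frequency is squared whenever the amplitude is squared. Here it must be realized by a pseudogroup action.

Let $z(x)=\mathrm e^{-1/|x|}$, with $z(0)=0$. This function is smooth, has bounded derivatives, and satisfies $z(x/2)=z(x)^2$. Put $D=(y+iz(x))\partial_y^N$. For complex unknowns $(U,Y)$, consider
$$TU=0,\qquad DY=\tilde u-u^2.\tag{19}$$

**The pseudogroup.** Let $\mathcal P$ consist of the local diffeomorphisms that fix $(x,y)$ and locally have the form
$$(U,Y)\mapsto(U+\mathbf a,\ Y+A+Bu).$$
Here $\mathbf a,A,B$ are smooth functions of $(x,y)$. Writing $a,\tilde a$ for the $u$- and $\tilde u$-components of $\mathbf a$, we require
$$T\mathbf a=0,\qquad DA=\tilde a-a^2,\qquad DB=-2a.\tag{20}$$
Since $a_y=0$, the operator $D$ commutes with multiplication by $a$. The composition of two such maps has data $(\mathbf a_1+\mathbf a_2,\ A_1+A_2+B_2a_1,\ B_1+B_2)$. The inverse has data $(-\mathbf a,\,Ba-A,\,-B)$. Both satisfy (20).

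The form of the maps and the equations (20) pass to $C^\infty$ limits, so $\mathcal P$ is a closed pseudogroup. It preserves (19), since for a solution
$$D(Y+A+Bu)=(\tilde u+\tilde a)-(u+a)^2 .$$

The vector field $\mathbf a\,\partial_U+(A+Bu)\partial_Y$ belongs to $\mathcal A$ if
$$T\mathbf a=0,\qquad DA=\tilde a,\qquad DB=-2a.\tag{21}$$
Indeed, its time-$\tau$ flow has data $(\tau\mathbf a,\ \tau A+\tau^2Ba/2,\ \tau B)$, which satisfy (20). Its image under $\delta$ is $-(\mathbf a,A)$.

**Rigidity fails.** The sections $(U_{z^n},0)$ solve (19). They tend to $0$ in $C^\infty(M_1)$, because $z(x)^n=z(x/n)$. Suppose an element of $\mathcal P$ mapped the zero section into the graph of one of them near the origin. Then $a=z^n$ there, so $\partial_y^NB=-2z^n/(y+iz)$ for $x\ne0$. This gives
$$|\partial_y^{N+n}B(x,0)|=2\,n!/z(x)\to\infty\qquad(x\to0),$$
which contradicts the smoothness of $B$.

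**Division.** We need a case of the division theorem with estimates, which we prove by Mather's Fourier method [Ma]. Fix $\chi_1\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. The function
$$\mathcal E(y,t)=\frac{\mathrm e^{iy}-\mathrm e^t\chi_1(t)}{y+it}$$
is smooth, since near the origin its numerator is $\mathrm e^t(\mathrm e^{i(y+it)}-1)$. It is bounded on $\mathbb R^2$, and so are all its derivatives.

Given $G$ on $M_s$, extend it by (T1) and write $G=\int\mathrm e^{i\xi y}\hat G(x,\xi)\,d\xi$. Then
$$G=(y+iz)G_1+G_0(x),\qquad G_1=\int\xi\,\mathcal E(\xi y,\xi z)\hat G\,d\xi,\qquad G_0=\int\mathrm e^{\xi z}\chi_1(\xi z)\hat G\,d\xi,\tag{22}$$
where $G_0$ is defined on all of $\mathbb R$. We have $|\partial_x^j\hat G|\le c(1+|\xi|)^{-n}\|G\|_{j+n}$ for all $j,n$. Hence $\|G_1\|_k\le c_k\|G\|_{k+3}$ and $\|G_0\|_k\le c_k\|G\|_{k+2}$.

**The operator $h_2$.** The linearization of (19) is $L(U,Y)=(TU,DY-\tilde u)$. Given $(F,G)$ on $M_s$, let $\tilde u_F$ be the $\tilde u$-component of $HF$, and apply (22) to $G+\tilde u_F$. With $f(x)=-G_0(2x)$ and $I=\int_0^y$, put
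$$h_2(F,G)=(HF+U_f,\ I^NG_1).$$
This is defined on all of $M_s$ and loses at most four derivatives. The second component of $Lh_2(F,G)$ is $G$, and $THT=T$ by Lemma 6. So $Lh_2L=L$.

Given $V=(U,Y)$, it follows that $(\mathbf a,A):=V-h_2LV$ satisfies the first two equations of (21). By Lemma 6, $a=a(x)$ and $\tilde a=a(x/2)$. Put $W=\partial_y^NA=\partial_y^NY-G_1$. Then
$$a(x/2)=(y+iz)W,\qquad\|\mathbf a\|_k+\|A\|_k+\|W\|_k\le c_k\|V\|_{k+N+4}.\tag{23}$$

**The operator $h_1$.** It remains to solve $DB=-2a$. On the upper half-plane let $\Theta(\lambda)=\lambda^{N-1}\log\lambda/(N-1)!$, so that $\Theta^{(N)}(\lambda)=1/\lambda$. Put
$$B=-2a(x)\,\Theta(y+iz(x))\quad(x\ne0),\qquad B(0,y)=0.$$
Every derivative of order $j$ of $\Theta(y+iz(x))$ is $O(z^{-\max(j-N+2,\,0)})$ on $M_s$.

To bound $a$, differentiate $W=a(x/2)/(y+iz)$ exactly $2\nu$ times in $y$ at $y=0$, and replace $x$ by $2x$. Since $z(2x)=z(x)^{1/2}$, we obtain
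$$a(x)=c_\nu\,z(x)^{\nu+1/2}\,\partial_y^{2\nu}W(2x,0)\qquad(|x|\le\tfrac12).$$
All derivatives of $z^{\nu+1/2}$ are $O(z^\nu)$. Therefore
$$|a^{(n)}(x)|\le c_{n,\nu}\,z(x)^\nu\|W\|_{2\nu+n}\qquad(|x|\le\tfrac12;\ n,\nu\ge0).$$

Taking $\nu$ large shows that all derivatives of $B$ tend to $0$ as $x\to0$. So $B$ is smooth, and $DB=-2a$. In the Leibniz term with $n$ derivatives on $a$ and $j$ on $\Theta$, where $n+j\le k$, take $\nu=\max(j-N+2,0)$. Together with the obvious bound on $|x|\ge\frac12$, this gives
$$\|B\|_k\le c_k\big(\|a\|_k+\|W\|_{\max(k,\,2k-2N+4)}\big).\tag{24}$$

Define $h_1V=-\big(\mathbf a\,\partial_U+(A+Bu)\partial_Y\big)|_{X_r}$. This is linear in $V$ and lies in $\mathcal A_r$ by (21). It satisfies $\delta h_1V=V-h_2LV$ on $M_r$. Estimates (23) and (24) give the stated bound for $h_1$. ∎
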